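\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title[Optimal curvature decay of Ricci expanders]
{The optimal curvature decay of complete gradient expanding Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension $n\ge5$ we construct a complete gradient expanding Ricci soliton with $Rc>0$ and finite asymptotic scalar curvature ratio whose curvature tensor decays exactly at the rate $r^{-2}\log r$. This answers a question of Cao, Liu and Xie in the negative and shows that an estimate of Chan and Hsiao is optimal. More generally, we prove that a bound $|Rc|\le\omega(r)$, with $\omega$ decreasing to zero, implies $|Rm|\le Cr^{-2}\int_0^r t\,\omega(t)\,dt$, and that this is attained for a class of rates containing $r^{-\alpha}$ for all $0<\alpha\le2$. We also find the optimal decay when the condition $Rc\ge0$ is relaxed, and we show that five-dimensional gradient expanders with $Rc\ge0$ have bounded curvature.
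\end{abstract}

\maketitle

\section{Introduction}

This paper continues the study of curvature estimates for expanding Ricci solitons carried out by Cao--Liu \cite{CL} and Cao--Liu--Xie \cite{CLX}. All gradient expanding Ricci solitons $(M^n,g,f)$ will be connected, noncompact, and normalized by
\begin{equation}\label{soliton}
Rc+\na^2f=-\frac12g .
\end{equation}
We write $R$ for the scalar curvature, $Rm$ for the curvature tensor, and $r$ for the distance to a base point $x_0$.

Suppose that the soliton is complete, that $Rc\ge0$, and that the asymptotic scalar curvature ratio is finite:
\begin{equation}\label{ascr}
\limsup_{r\to\infty}R\,r^2<\infty .
\end{equation}
For $n=4$, Cao and Liu \cite{CL} proved that $|Rm|=O(r^{-2})$. For $n\ge5$, Cao, Liu and Xie \cite{CLX} proved that $|Rm|=O(r^{-\alpha})$ for every $\alpha<2$, by adapting the integral estimates of Munteanu--Wang \cite{MW} for shrinkers. They asked whether the decay is in fact quadratic. Chan and Hsiao \cite{CH} later obtained
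\begin{equation}\label{log}
|Rm|=O(r^{-2}\log r)
\end{equation}
assuming only $|Rc|=O(r^{-2})$, and stated that they expect the optimal rate to be $r^{-2}$.

We show that quadratic decay fails in every dimension $n\ge5$, and we determine the optimal bound for slower rates of decay as well. For a nonincreasing function $\omega:[0,\infty)\to(0,\infty)$, put
\[
\bar\omega(r)=\frac2{r^2}\int_0^r t\,\omega(t)\,dt .
\]
Our main results are the following two theorems.

\begin{theorem}\label{upper}
There is a constant $\ep_n>0$ such that every complete gradient expanding Ricci soliton $(M^n,g,f)$ with $\limsup_{r\to\infty}|Rc|\le\ep_n$ has bounded curvature. If moreover $|Rc|\le\omega(r)$ for a positive nonincreasing function $\omega$, then
\begin{equation}\label{mainbound}
|Rm|\le C\,\bar\omega(r)
\end{equation}
for a constant $C$ depending on the soliton and on $\omega$. Furthermore, as $r\to\infty$:
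\begin{enumerate}
\item[(a)] if $|Rc|\to0$, then $|Rm|\to0$;
\item[(b)] if $|Rc|=O(r^{-\alpha})$ with $0<\alpha<2$, then $|Rm|=O(r^{-\alpha})$;
\item[(c)] if $|Rc|=o(r^{-2})$, then $|Rm|=O(r^{-2})$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{sharp}
Let $n\ge5$ and let $\omega$ be positive and nonincreasing. Suppose that, on $[1,\infty)$, the function $r^2\omega$ is nondecreasing and $r^\delta\omega$ is nonincreasing for some $\delta>0$. Then there is a complete gradient expanding Ricci soliton $(\RR^n,g,f)$ with $Rc>0$ and $C^{-1}(1+r)^{-2}\le R\le\omega(r)$ such that, for all large $r$,
\[
C^{-1}\bar\omega(r)\le\max_{\pa B(x_0,r)}|Rm|\le C\,\bar\omega(r).
\]
In particular, there are complete gradient expanders with $Rc>0$ and arbitrarily small asymptotic scalar curvature ratio for which
\[
0<\limsup_{r\to\infty}\frac{r^2|Rm|}{\log r}<\infty .
\]
\end{theorem}

For $\omega=C(1+r)^{-2}$, the bound \eqref{mainbound} is the estimate \eqref{log} of Chan--Hsiao. Statement (a) is the expanding analogue of a theorem of Munteanu--Wang \cite{MW}; as explained in \cite{CLX}, it was out of reach of the integral estimates there. Statement (b) removes both the loss in the exponent and the hypothesis $Rc\ge0$ from \cite[Theorem 4.2]{CLX}. Statement (c) concerns a case also studied by Deruelle \cite{D1}. We include it to show that the ratio \eqref{ascr} of our examples, though arbitrarily small, could not be zero.

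It is natural to ask what \eqref{ascr} gives without $Rc\ge0$. If even a little negative Ricci curvature is allowed, the optimal rate drops to $r^{-1}$.

\begin{theorem}\label{nosign}
Let $(M^n,g,f)$ be a complete gradient expanding Ricci soliton with $|R|=O(r^{-\alpha})$, where $0<\alpha\le2$. Suppose that $Rm$ is bounded, or that $Rc\ge-n^{-2}\ep_n\,g$ outside a compact set. Then $|Rm|=O(r^{-\alpha/2})$.

For each $n\ge5$ and $0<\alpha\le2$ there is such a soliton with $R>0$, $|Rm|\to0$ and $\limsup_{r\to\infty}r^{\alpha/2}|Rm|>0$.
\end{theorem}

Finally, one can keep $Rc\ge0$ and assume no decay. In dimension four the curvature is then bounded, by Chan \cite{Chan} and Cao--Liu \cite{CL}. We extend this by one dimension.

\begin{theorem}\label{five}
Every five-dimensional complete gradient expanding Ricci soliton with $Rc\ge0$ has bounded curvature.
\end{theorem}

Let us comment on the proofs. Theorem \ref{upper} starts from a pointwise form of the Bianchi computation in \cite{MW} and \cite[Lemma 3.1]{CLX}. Integration of the curvature along the flow of the potential was already used in \cite{CH}. The new step is to prove first that the curvature is bounded, by a point selection which needs neither a volume lower bound nor Moser iteration. Theorem \ref{five} uses a blow-up that splits off a line, as in the work of Li--Ou--Qu--Wu \cite{LOQW} on five-dimensional shrinkers, together with a known topological obstruction.

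The examples are self-similar Ricci--DeTurck flows coming out of cones close to $\RR^n$. Flows from such rough data were constructed by Koch--Lamm \cite{KL}, and gradient expanders were obtained by deformation by Deruelle \cite{D2}. Our cone is modelled on the classical function $y_1y_2\log|y|$, which has bounded Laplacian and unbounded Hessian. We replace $y_1y_2$ by $W_{ikjl}y_ky_l$, where $W$ is an algebraic Weyl tensor on $\RR^{n-1}$; this is why $n\ge5$. The delicate point is the sign of $Rc$. The radial Ricci curvature of a cone vanishes, so the linearized Ricci tensor does not dominate the nonlinear error in norm. We use the soliton identities to show that the error degenerates in the radial direction at the same rate.

\begin{remark}
Two questions are not settled here: whether Theorem \ref{five} holds for $n\ge6$ when $\limsup_{r\to\infty}R>\ep_n$, and whether the decay of $R$ alone forces the curvature to be bounded.
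\end{remark}

\section{Preliminaries}

In this section we set up notation and recall the known facts that will be used. The letter $c$ denotes a positive constant depending only on $n$, while $C$ may also depend on the soliton and on $\omega$. Our sign convention makes $R_{ijij}$ the sectional curvature, and $\Delta_f=\Delta-\na f\cdot\na$.

\begin{lemma}[Hamilton \cite{Ha}; see also \cite{CLX}]\label{identities}
On a gradient expanding Ricci soliton satisfying \eqref{soliton}, the function $R+|\na f|^2+f$ is constant, and
\begin{gather*}
\na R=2Rc(\na f,\cdot),\qquad \na_iR_{jk}-\na_jR_{ik}=-R_{ijkl}\na_lf,\\
\Delta_fR=-R-2|Rc|^2,\qquad \Delta_fR_{ik}=-R_{ik}-2R_{ijkl}R_{jl}.
\end{gather*}
\end{lemma}

When $R$ is bounded, we choose the constant in $F=-f+\mathrm{const}$ so that
\begin{equation}\label{F}
\na^2F=Rc+\tfrac12g,\qquad F-C\le|\na F|^2\le F-1 .
\end{equation}
Then $|\na F|\le\sqrt F\le C(1+r)$, so the flow $\varphi_\tau$ of $\na F$ is complete. If $Rc\ge-\frac14g$ outside a compact set, integration of the Hessian along minimizing geodesics from $x_0$ gives
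\begin{equation}\label{proper}
C^{-1}(1+r)^2\le F\le C(1+r)^2 .
\end{equation}

\begin{lemma}[Hamilton; see \cite{CLN,CLX}]\label{avr}
A complete gradient expander with $Rc\ge0$ has bounded Ricci curvature and positive asymptotic volume ratio. The regular level sets of $F$ are diffeomorphic to $S^{n-1}$.
\end{lemma}

\begin{proof}
The function $-f$ is proper with positive definite Hessian, so its only critical point is a nondegenerate minimum. This gives the last claim. Since $R$ does not increase along the flow of $-\na f$, it is bounded, and $|Rc|\le R$. If $v(t)$ is the volume of $\{F\le t\}$, then $\frac n2v\le\int_{\{F\le t\}}\Delta F=\int_{\{F=t\}}|\na F|\le tv'$. Hence $v\ge C^{-1}t^{n/2}$ for large $t$, and we conclude by \eqref{proper}.
\end{proof}

For $x\in M$ and $Q\ge1$, set
\[
U(x,Q)=\{\varphi_\tau(x'):\ d(x,x')\le Q^{-1/2},\ 0\le\tau\le Q^{-1}\}.
\]
Since $|\na\log F|\le1$, $0\le\na F\cdot\na\log F\le1$ and $|\na F|\le C(1+r)$, we have
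\begin{equation}\label{location}
|\log F-\log F(x)|\le2Q^{-1/2},\qquad 1+r\ge C^{-1}(1+r(x))\qquad\text{on }U(x,Q).
\end{equation}

\begin{lemma}[Shi \cite{Shi}, Chen--Wang \cite{CW}]\label{local}
Let $(M^n,g,f)$ be a complete gradient expander with bounded scalar curvature. If $|Rm|\le Q$ on $U=U(x,Q)$, then at $x$
\[
|\na^kRm|\le c_kQ^{1+k/2},\qquad |\na^2Rc|\le cQ\sup_U|Rc|,\qquad |Rc|^2\le cQ\sup_U|R| .
\]
\end{lemma}

\begin{proof}
The metrics $\tilde g(t)=(Q+t)\varphi^*_{-\log(1+t/Q)}g$ form a Ricci flow with $|Rm|\le2$ on $B_{\tilde g(0)}(x,1)\times[-\frac12,0]$. Shi's local estimates bound all derivatives of the curvature on $B_{\tilde g(0)}(x,\frac12)\times[-\frac14,0]$. This gives the first inequality.

Pull the flow back by the exponential map of $\tilde g(0)$ at $x$ to a Euclidean ball whose radius depends only on $n$. For $t\in[-\frac14,0]$ the pulled back metrics are uniformly Euclidean, with uniformly bounded derivatives of each order. So $\pa_tRc=\Delta Rc+Rm*Rc$ is a linear parabolic system for $Rc$ with controlled coefficients. Interior estimates bound $|Rc|+|\na^2Rc|$ at $(x,0)$ by $c$ times the $L^2$ norm of $Rc$ on a smaller parabolic cylinder. This norm is at most $c\sup|Rc|$. It is also at most $c(\sup|R|)^{1/2}$, as one sees by integrating $2|Rc|^2=(\pa_t-\Delta)R$ against a cut-off function. Scaling back gives the other two inequalities.
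\end{proof}

The next lemma is needed only for Theorem \ref{five}.

\begin{lemma}[cf. Chang--Ge \cite{CG}, Zhang \cite{Zh}]\label{ale}
Let $Y^4$ be a complete Ricci-flat manifold with Euclidean volume growth. If every compact domain of $Y$ embeds smoothly in $S^4$, then $Y$ is flat.
\end{lemma}

\begin{proof}
We recall the argument. By \cite{CN,BKN}, $Y$ is ALE, with one end modelled on $\RR^4/\Gamma$. If $\Gamma$ is trivial, $Y$ is flat by volume comparison. Otherwise, since $S^3/\Gamma$ embeds in $S^4$, Crisp--Hillman \cite[Theorem 2.2]{CrH} show that $\Gamma$ is the quaternion group or the binary icosahedral group. The eta invariant of $S^3/\Gamma$ then has absolute value $3/4$ or $361/180$. By the Mayer--Vietoris sequence, $Y$ has the rational homology of a point, so its Euler characteristic is $1$ and its signature is $0$. The Hitchin--Thorpe inequality for ALE spaces \cite{Nak} now gives $3|\eta(S^3/\Gamma)|\le2(1-1/|\Gamma|)<2$, a contradiction.
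\end{proof}

\section{The Pointwise Estimates}

In this section we prove Theorem \ref{upper}, the estimate in Theorem \ref{nosign}, and Theorem \ref{five}. In each case $Rc$ is bounded, and $F$ is as in \eqref{F}. We need two lemmas.

\begin{lemma}\label{transport}
Wherever $Rm\ne0$,
\[
\na F\cdot\na|Rm|+|Rm|\le2|Rc||Rm|+4|\na^2Rc| .
\]
\end{lemma}

\begin{proof}
By the second Bianchi identity, Lemma \ref{identities} and \eqref{F},
\begin{align*}
\tfrac12\na F\cdot\na|Rm|^2&=2R_{ijkl}\,\na_hF\,\na_lR_{ijkh}\\
&=2R_{ijkl}\na_l(R_{ijkh}\na_hF)-2R_{ijkl}R_{ijkh}\na_l\na_hF\\
&=2R_{ijkl}\na_l(\na_iR_{jk}-\na_jR_{ik})-|Rm|^2-2R_{ijkl}R_{ijkh}R_{lh}.
\end{align*}
Now apply the Cauchy--Schwarz inequality and divide by $|Rm|$.
\end{proof}

\begin{lemma}\label{pick}
Suppose that $F$ is proper and $Rm$ is unbounded. Then, for $j$ in an infinite set of positive integers, there are points $x_j\to\infty$ such that $|Rm|(x_j)=2^j$, $(\na F\cdot\na|Rm|)(x_j)\ge0$, and
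\begin{equation}\label{doubling}
|Rm|\le2^{j+1}\quad\text{on }\{\log F\le\log F(x_j)+j^{-2}\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell_j$ be the minimum of $\log F$ on $\{|Rm|\ge2^j\}$, attained at $x_j$. Then $\ell_j\to\infty$, so $\na F(x_j)\ne0$ for large $j$. At the points preceding $x_j$ on its flow line, $F$ is smaller and hence $|Rm|<2^j$. This gives the first two properties. Since $\sum j^{-2}<\infty$, we have $\ell_{j+1}-\ell_j>j^{-2}$ for infinitely many $j$, and \eqref{doubling} holds for these.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Let $\ep_n=(8+16c)^{-1}$, with $c$ from Lemma \ref{local}. Then $|Rc|\le2\ep_n\le\frac14$ outside a compact set, so \eqref{proper} holds.

Suppose that $Rm$ is unbounded, and take $x_j$ from Lemma \ref{pick}. By \eqref{location} and \eqref{doubling}, for large $j$ we have $|Rm|\le2^{j+1}$ and $|Rc|\le2\ep_n$ on $U(x_j,2^{j+1})$. Lemmas \ref{transport} and \ref{local}, applied at $x_j$, give
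\[
2^j\le4\ep_n2^j+4c\cdot2^{j+1}\cdot2\ep_n<2^j .
\]
This contradiction shows that $|Rm|\le Q$ on $M$ for some $Q\ge1$.

Now assume $|Rc|\le\omega(r)$. By \eqref{F}--\eqref{location}, there are $F_0,b>0$ such that, whenever $F(x)\ge F_0$, we have $|\na F|^2(x)\ge F(x)/2$ and $r\ge b\sqrt{F(x)}$ on $U(x,Q)$. On $\{F\ge F_0\}$, Lemmas \ref{transport} and \ref{local} then give
\[
\na F\cdot\na(F|Rm|)\le F\big(|Rm|+\na F\cdot\na|Rm|\big)\le CF\,\omega(b\sqrt F).
\]
Parametrize a flow line by the value of $F$. Along it, the locally Lipschitz function $F|Rm|$ has derivative at most $C\omega(b\sqrt F)$ almost everywhere. Integrating from the compact set $\{F=F_0\}$ and using $b\sqrt F\le r$, we obtain
\[
F|Rm|\le C+C\int_0^F\omega(b\sqrt t)\,dt\le C\int_0^rt\,\omega(t)\,dt .
\]
With \eqref{proper} this proves \eqref{mainbound}, and (a) and (b) follow.

For (c), note that $|Rm|\le CF^{-1/2}$ by (b). Put $\mathcal L=\Delta_f+1+2|Rm|$. By Lemma \ref{identities} and Kato's inequality, $\mathcal L|Rc|\ge0$ where $Rc\ne0$. Since $\Delta_fF=F+O(1)$, we have
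\[
\mathcal LF^{-a}=(1-a)F^{-a}+O(F^{-a-1/2}).
\]
So $b_1=F^{-2}$ and $b_2=F^{-1}+F^{-5/4}$ satisfy $\mathcal Lb_i<0$ on $\{F\ge F_1\}$ for some $F_1$. Choose $C$ with $|Rc|\le Cb_1$ on $\{F=F_1\}$. The quotient $(|Rc|-Cb_1)/b_2$ tends to zero at infinity. If it had a positive maximum $\lambda$ on $\{F\ge F_1\}$, then $v=|Rc|-Cb_1-\lambda b_2$ would have an interior maximum equal to zero at a point where $\mathcal Lv>0$, which is impossible. Hence $|Rc|\le C(1+r)^{-4}$, and (c) follows from \eqref{mainbound}.
\end{proof}

\begin{proof}[Proof of the estimate in Theorem \ref{nosign}]
If $Rc\ge-n^{-2}\ep_ng$ outside a compact set and $R\to0$, then $\limsup|Rc|\le\ep_n$. By Theorem \ref{upper}, the curvature is therefore bounded under either hypothesis. The last inequality of Lemma \ref{local} and \eqref{location} give $|Rc|=O(r^{-\alpha/2})$. Now apply Theorem \ref{upper}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{five}]
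Suppose that $Rm$ is unbounded. Take $x_j$ from Lemma \ref{pick} and let $g_j=2^jg$. By \eqref{location}, \eqref{doubling} and Lemma \ref{local}, the curvature of $g_j$ and each of its derivatives are uniformly bounded on $B_g(x_j,j^{-2}/2)$. The $g_j$-radius of this ball tends to infinity. By Lemma \ref{avr} and volume comparison, the volume ratios of all balls have a common positive lower bound. Hence a subsequence of $(M,g_j,x_j)$ converges smoothly to a complete nonflat manifold with Euclidean volume growth. The limit is Ricci-flat because $Rc$ is bounded.

The functions $F_j=2^{j/2}(F-F(x_j))/|\na F|(x_j)$ vanish at $x_j$ and satisfy
\[
|\na F_j|_{g_j}(x_j)=1,\qquad |\na^2F_j|_{g_j}\le\frac{C\,2^{-j/2}}{|\na F|(x_j)}\to0 .
\]
So they subconverge in $C^1_{loc}$ to a function with parallel unit gradient. The limit manifold therefore splits as $\RR\times Y^4$, with this function as the first coordinate. Let $\Omega\subset Y$ be a compact domain. For large $j$, the zero set of the pulled back function $F_j$ in $[-1,1]\times\Omega$ is a smooth graph over $\Omega$. Thus $\Omega$ embeds in $\{F=F(x_j)\}\cong S^4$. By Lemma \ref{ale}, $Y$ is flat, a contradiction.
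\end{proof}

\section{Expanders coming out of Rough Cones}

In this section we construct expanders near Euclidean space whose curvature is given, up to a controlled error, by the linear heat flow. From now on $n\ge5$, and we use the following conventions.

\begin{itemize}
\item Points of $\RR^n=\RR^{n-1}\times\RR$ are written $x=(y,z)$ or $\xi=(\eta,\zeta)$, and $x$ also denotes the position vector field. We put $s=|y|/|x|$, $\jb x=(1+|x|^2)^{1/2}$ and $\theta=\jb y/\jb x$.
\item Norms, $\pa$, $\Delta$, $\tr$ and $\dv$ refer to the Euclidean metric $g_E$ unless stated otherwise. We write $K_t$ for the heat kernel, $K=K_1$, and $L=\Delta+\frac12x\cdot\pa$.
\item Constants $C$, and those implied by $O(\cdot)$, are independent of the small parameter $\ep$.
\end{itemize}
The linearizations of the curvatures at $g_E$ are
\begin{align*}
Rm'(h)_{ijkl}&=\tfrac12(\pa_j\pa_kh_{il}+\pa_i\pa_lh_{jk}-\pa_i\pa_kh_{jl}-\pa_j\pa_lh_{ik}),\\
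Rc'(h)_{ik}&=\tfrac12\big(\pa_i(\dv h)_k+\pa_k(\dv h)_i-\pa_i\pa_k\tr h-\Delta h_{ik}\big),
\end{align*}
and $R'(h)=\tr Rc'(h)$.

Let $\mu:(0,1]\to(0,\infty)$ be nonincreasing, with $s^2\mu(s)$ nondecreasing, and extend it by $\mu(1)$ for $s>1$. Then $\Theta(a,b)=a^{-2}\mu(b/a)$ is homogeneous of degree $-2$ and nonincreasing in each variable. Hence the weights
\[
m_0=\Theta(|x|,|y|)=|x|^{-2}\mu(s),\qquad m=\Theta(\jb x,\jb y)=\jb x^{-2}\mu(\theta)
\]
satisfy
\begin{equation}\label{weights}
\begin{gathered}
\mu(1)\jb x^{-2}\le m\le\mu(1)\jb y^{-2},\qquad m\le m_0\le(1+|y|^{-2})\,m,\\
m(\xi)\le C\jb{x-\xi}^2m(x).
\end{gathered}
\end{equation}
Since $|y|^{-2}$ is locally integrable on $\RR^{n-1}$, it follows that
\begin{equation}\label{conv}
K*m_0\ge C^{-1}m,\qquad |\pa^jK_t|*m_0\le C_jm\quad(j\ge0,\ \tfrac12\le t\le1).
\end{equation}
We shall also use the following consequence of $x_iK=-2\pa_iK$, for a symmetric $2$-tensor $T$:
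\begin{equation}\label{radial}
(K*T)(x,\cdot)=K*\big(T(\xi,\cdot)\big)-2\dv(K*T).
\end{equation}

\begin{proposition}\label{existence}
Let $0<\kappa\le1$, and let $\mu$ be nonincreasing with $s^{2-\kappa}\mu$ nondecreasing. Let $h_0$ be a locally $C^{1,1}$ symmetric $2$-tensor on $\{y\ne0\}$ whose components are homogeneous of degree zero. Suppose that the $1$-form $h_0(x,\cdot)$ is closed and that
\begin{equation}\label{H}
|h_0|\le Cs^\kappa,\qquad|\pa h_0|^2\le Cm_0,\qquad|\pa^2h_0|\le Cs^{-\kappa}m_0 .
\end{equation}
Put $u=K*h_0$. Then for every small $\ep>0$ there is a complete gradient expanding Ricci soliton $(\RR^n,g,f)$ with $-\na^gf=\frac x2+V$ such that $|g-g_E|+|\pa g|+|\pa^2g|+|V|\le C\ep$ and
\begin{equation}\label{error}
|Rm-\ep Rm'(u)|+|Rc-\ep Rc'(u)|+\sum_{j=0}^2\big|\pa^j\big(R-\ep R'(u)\big)\big|\le C\ep^2m .
\end{equation}
\end{proposition}

The proof occupies the next three lemmas. We use the Banach norms
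\[
\|q\|_k=\sup_x\ m(x)^{-1}\|q\|_{C^{k,1/2}(B(x,1))}.
\]

\begin{lemma}\label{linear}
There is a linear operator $G$ with $LGq=-q$ and $\|Gq\|_4\le C\|q\|_2$.
\end{lemma}

\begin{proof}
Assume $\|q\|_2=1$. Put $q_t(x)=t^{-1}q(x/\sqrt t)$ and
\[
Gq=\int_0^1K_{1-t}*q_t\,dt .
\]
We have $|q_t|\le\Theta\big(\sqrt{t+|x|^2},\sqrt{t+|y|^2}\big)\le m_0$. By \eqref{conv}, the integral over $(0,\frac12]$ and each of its derivatives are $O(m)$.

For $t\in[\frac12,1)$, let $\tau=1-t$ and let $p$ be a derivative of $q_t$ of order at most two. By \eqref{weights},
\[
|p(\xi)|\le C\jb{x-\xi}^2m(x),\qquad|p(\xi)-p(x)|\le C|x-\xi|^{1/2}\jb{x-\xi}^2m(x).
\]
The derivatives of $K_\tau$ have integral zero, so
\[
|K_\tau*p|\le Cm,\qquad|\pa^jK_\tau*p|\le C\tau^{1/4-j/2}m\quad(j=1,2,3).
\]
These bounds are integrable in $\tau$ for $j\le2$, which controls the derivatives of $Gq$ up to order four. For $\rho=|x-x'|\le2$, this range of $t$ contributes to $|\pa^4Gq(x)-\pa^4Gq(x')|$ at most
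\[
Cm(x)\int_0^{1/2}\min(\tau^{-3/4},\rho\,\tau^{-5/4})\,d\tau\le C\rho^{1/2}m(x).
\]
Thus $\|Gq\|_4\le C$.

By scaling, $\int_0^TK_{T-t}*q_t\,dt=(Gq)(x/\sqrt T)$. Applying $\pa_T-\Delta$ at $T=1$ and using Duhamel's principle gives $q=-LGq$.
\end{proof}

\begin{lemma}\label{fixed}
Under the hypotheses of Proposition \ref{existence},
\begin{equation}\label{u}
|u|\le C\theta^\kappa,\quad|\pa^ju|^2\le C_jm\ \ (j\ge1),\quad|\pa^ju|\le C_j\theta^{-\kappa}m\le C_j'\jb y^{-2}\ \ (j\ge2).
\end{equation}
For small $\ep$ there is a smooth metric $g=g_E+\ep u+w$, with $\|w\|_4\le C\ep^2$, which satisfies \eqref{error} and
\begin{equation}\label{X}
\mathcal L_Xg=2Rc+g,\qquad\text{where }X=\tfrac x2+V,\quad V^k=g^{ij}\Gamma_{ij}^k .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{H}, $|\pa^jh_0|\le C|y|^{-j}$ for $j\le2$. The axis $\{y=0\}$ has codimension at least four, so these derivatives are also the distributional derivatives on $\RR^n$. The first bound in \eqref{u} follows from $s(\xi)\le\theta(\xi)\le C\jb{x-\xi}^2\theta(x)$. The second follows from $\pa^ju=\pa^{j-1}K*\pa h_0$, the Cauchy--Schwarz inequality and \eqref{conv}. The third follows from $\pa^ju=\pa^{j-2}K*\pa^2h_0$, by applying \eqref{weights} and \eqref{conv} with $s^{-\kappa}\mu$ in place of $\mu$. In particular, all derivatives of $u$ are bounded and
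\begin{equation}\label{products}
|\pa^iu||\pa^ju|\le C_{ij}\,m\qquad\text{whenever }i+j\ge2 .
\end{equation}
Moreover $Lu=0$, because $K_t*h_0=u(x/\sqrt t)$.

For $g=g_E+h$, the Ricci--DeTurck formula \cite[Lemma 2.1]{Shi} reads
\[
-2Rc+\mathcal L_Vg=\Delta h+\mathcal N(h),
\]
where
\begin{equation}\label{N}
\mathcal N(h)=A_1(h)*h*\pa^2h+A_2(h)*\pa h*\pa h .
\end{equation}
Here $*$ denotes a contraction, $A_1$ and $A_2$ are smooth near $h=0$, and the first term equals $(g^{ij}-\delta^{ij})\pa_i\pa_jh$. Since $\mathcal L_{x/2}\,g=g+\frac12x\cdot\pa h$, equation \eqref{X} is equivalent to $Lh+\mathcal N(h)=0$.

By \eqref{products}, $\|\mathcal N(\ep u)\|_2\le C\ep^2$. If $\|w\|_4\le\ep$, then $\ep u+w$ is $O(\ep)$ in $C^{4,1/2}$ on every unit ball, because $m$ is bounded. Therefore
\[
\|\mathcal N(\ep u+w)-\mathcal N(\ep u+\tilde w)\|_2\le C\ep\|w-\tilde w\|_4\qquad\text{for }\|w\|_4,\|\tilde w\|_4\le\ep .
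\]
So, for small $\ep$, the map $w\mapsto G\mathcal N(\ep u+w)$ is a contraction of the ball $\|w\|_4\le\ep$. Its fixed point satisfies $\|w\|_4\le C\ep^2$ and yields a solution of \eqref{X}, which is smooth by elliptic regularity.

Finally, each of $Rm-Rm'(h)$, $Rc-Rc'(h)$ and $R-R'(h)$ has the form \eqref{N}. For $h=\ep u+w$, each is therefore $O(\ep^2)$ in the norm $\|\cdot\|_2$. So are the linearized curvatures of $w$, and \eqref{error} follows.
\end{proof}

\begin{lemma}\label{gradient}
For small $\ep$, the $1$-form $X^\flat=g(X,\cdot)$ is closed.
\end{lemma}

\begin{proof}
Let $\beta=dX^\flat$, with $|\beta|$ measured by $g$. The trace and divergence of \eqref{X} give $\Delta_gX^\flat=-Rc(X,\cdot)$ for the rough Laplacian. So the Hodge Laplacian $\Delta_H=-(dd^*+d^*d)$ satisfies $\Delta_HX^\flat=-2Rc(X,\cdot)$. Also $\mathcal L_XX^\flat=2Rc(X,\cdot)+X^\flat$. Adding these identities and applying $d$, we get
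\[
\Delta_H\beta+\mathcal L_X\beta=\beta .
\]
Substitute $\na_iX_k=R_{ik}+\frac12g_{ik}+\frac12\beta_{ik}$ into
\[
(\mathcal L_X\beta)_{ij}=\na_X\beta_{ij}+\beta_{kj}\na_iX_k+\beta_{ik}\na_jX_k .
\]
The terms quadratic in $\beta$ cancel, and the Weitzenb\"ock formula leaves $\Delta_g\beta+\na_X\beta=Rm*\beta$. Hence
\begin{equation}\label{beta}
(\Delta_g+X\cdot\pa)|\beta|\ge-C\ep|\beta|\qquad\text{where }\beta\ne0 .
\end{equation}

Next we bound the growth of $\beta$. Since $h_0(\xi,\cdot)$ is closed, \eqref{radial} gives $|d(u(x,\cdot))|\le C|\pa^2u|$. Moreover $|d(w(x,\cdot))|\le C\jb xm$ and $|d(g(V,\cdot))|\le C(|\pa^2g|+|\pa g|^2)$. By \eqref{weights} and \eqref{u},
\[
|\beta|\le C\jb x\jb y^{-2}.
\]

Let $b=K*(|\xi|^{3/2}|\eta|^{-2})$. By homogeneity, $Lb=-b/4$. As in \eqref{conv}, $b$ is comparable to $\jb x^{3/2}\jb y^{-2}$ and $|\pa^2b|\le Cb$. Thus, for small $\ep$,
\[
(\Delta_g+X\cdot\pa)b=g^{ij}\pa_i\pa_jb+\tfrac12x\cdot\pa b\le-b/8 .
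\]
The quotient $|\beta|/b$ tends to zero at infinity. If $\beta\not\equiv0$, it attains a positive maximum $\lambda$. At that point \eqref{beta} gives
\[
0\ge(\Delta_g+X\cdot\pa)(|\beta|-\lambda b)\ge(\tfrac18-C\ep)|\beta|>0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{existence}]
The metric of Lemma \ref{fixed} satisfies the stated bounds, and in particular it is complete. By Lemma \ref{gradient}, $X=-\na^gf$ for a smooth function $f$, and then \eqref{X} is \eqref{soliton}.
\end{proof}

\section{The proof of Sharpness}

In this section we choose $h_0$, and prove Theorem \ref{sharp} and the second part of Theorem \ref{nosign}. Fix $0<\delta\le2$, put $\kappa=\delta/2$, and suppose that $\mu$ is nonincreasing and $s^{2-\delta}\mu$ is nondecreasing. Then $\mu$ is locally Lipschitz, $s^{2-\kappa}\mu$ is nondecreasing, and
\begin{equation}\label{mu}
s|\mu'|\le2\mu,\qquad s^2\mu\le Cs^{2\kappa}.
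\end{equation}
We shall take $h_0=h_1+k$. The first summand supplies positive Ricci curvature, and the second supplies large Weyl curvature.

Define $\Phi$ by $\Phi(0)=0$ and $s\Phi'(s)=\int_0^st\mu(t)\,dt$. This integral is at most $s^2\mu(s)/\delta$, so
\begin{equation}\label{Phi}
\Phi''+\Phi'/s=\mu,\qquad\Phi,\Phi'\ge0,\qquad\Phi+s\Phi'+s^2|\Phi''|\le Cs^2\mu\le C .
\end{equation}
Let $g_S$ be the round metric on $S^{n-1}$, and let $\Pi=g_E-d|x|\otimes d|x|=|x|^2g_S$. For a constant $A>0$, put
\[
h_1=-(A+\Phi(s))\,\Pi+A\sum_{i<n}dy_i^2 .
\]
The last term has no linearized curvature. Its purpose is to make $h_1$ vanish on the axis.

Since $n-1\ge4$, there is a nonzero trace-free algebraic curvature tensor $W$ on $\RR^{n-1}$. Extend it by zero to $\RR^n$ and put $P_{ij}=W_{ikjl}y_ky_l$. Then $P\not\equiv0$, and the symmetries of $W$ give
\begin{equation}\label{P}
\tr P=0,\qquad\dv P=0,\qquad\Delta P=0,\qquad P(y,\cdot)=P(\pa_z,\cdot)=0 .
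\end{equation}
Let $\psi\ge0$ be a nonincreasing, locally $C^{1,1}$ function on $(0,1]$ with
\begin{equation}\label{psi}
\psi+s|\psi'|+s^2|\psi''|\le Cs^{-\kappa}\mu ,
\end{equation}
and put $k=|x|^{-2}\psi(s)P$.

\begin{lemma}\label{data}
For $A$ large, $h_0=h_1+k$ satisfies the hypotheses of Proposition \ref{existence}, and the following hold.
\begin{enumerate}
\item[(i)] $\frac12m_0\Pi\le Rc'(h_1)\le Cm_0\Pi$.
\item[(ii)] $Rc'(k)$ is trace-free, $Rc'(k)(x,\cdot)=0$, and
\[
|Rc'(k)|\le c\,|W|\,|x|^{-2}\big(s\psi+s|\psi'|+s^2|\psi''|\big).
\]
\item[(iii)] $|Rm'(u)|(0,z)\ge C^{-1}z^{-2}\psi(2/z)$ for $z\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The form $h_0(x,\cdot)=A\sum y_i\,dy_i$ is closed. We have $|\Pi-\sum dy_i^2|\le cs$, $|\pa s|\le c/|x|$ and $|\pa^2s|\le c/(|x||y|)$. Hence \eqref{Phi} and \eqref{psi} give
\begin{gather*}
|h_1|\le C(s+s^2\mu),\qquad|\pa h_1|\le C|x|^{-1}(1+s\mu),\qquad|\pa^2h_1|\le Cm_0,\\
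|\pa^jk|\le C|x|^{-j}s^{2-j-\kappa}\mu\qquad(j=0,1,2).
\end{gather*}
Together with \eqref{mu}, these imply \eqref{H}.

(i) The cone over a metric $\gamma$ on $S^{n-1}$ has Ricci tensor $Rc(\gamma)-(n-2)\gamma$. Take $\gamma=(1-t\phi)g_S$ with $\phi=A+\Phi(s)$, and differentiate at $t=0$. This gives
\[
Rc'(h_1)=\tfrac12\big((n-3)\na_S^2\phi+(\Delta_S\phi)g_S\big)+(n-2)\phi\,g_S .
\]
On the sphere, $s$ is the sine of the distance to a pole. So $\na_S^2\phi$ has the eigenvalue $(1-s^2)\Phi''-s\Phi'$ once, and the eigenvalue $(1-s^2)\Phi'/s$ with multiplicity $n-2$. By \eqref{Phi}, the eigenvalues of $(n-3)\na_S^2\phi+(\Delta_S\phi)g_S$ are
\[
(n-2)\mu+O(1)\qquad\text{and}\qquad\mu+(2n-6)\Phi'/s+O(1),
\]
with errors independent of $A$. For $A$ large, the term $(n-2)\phi\,g_S$ absorbs these errors. Since $\mu g_S=m_0\Pi$ and $\mu\ge\mu(1)$, (i) follows.

(ii) The function $p=|x|^{-2}\psi(s)$ depends only on $|y|$ and $z$. By \eqref{P}, $k=pP$ is trace-free and divergence-free. As $P$ is harmonic and homogeneous of degree two in $y$,
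\[
Rc'(k)=-\tfrac12\Delta k=-\tfrac12\big(\Delta p+4|y|^{-2}\,y\cdot\pa_yp\big)P .
\]
The claims follow from \eqref{P} and the bounds
\[
|\pa p|\le c|x|^{-3}(\psi+|\psi'|),\qquad|\pa^2p|\le c|x|^{-4}(\psi+|\psi'|/s+|\psi''|).
\]

(iii) We have $\pa_i\pa_kK=(\frac14x_ix_k-\frac12\delta_{ik})K$, and $W$ is trace-free. So at $x=(0,z)$,
\[
\jb{Rm'(u),W}=-2W_{ijkl}\pa_i\pa_ku_{jl}=-\frac12\int K(x-\xi)\,\jb{P(\eta),h_0(\xi)}\,d\xi .
\]
By \eqref{P}, $\jb{P,h_1}=0$. Hence $\jb{P,h_0}=|\xi|^{-2}\psi(s)|P|^2\ge0$. On $B(x,1)$ we have $z/2\le|\xi|\le2z$ and $s\le2/z$. Restricting the integral to this ball proves (iii).
\end{proof}

The next lemma transfers the positivity of the Ricci curvature from the linearized cone to the soliton.

\begin{lemma}\label{positive}
In Proposition \ref{existence}, suppose also that
\begin{equation}\label{pinch}
\tfrac14m_0\Pi\le Rc'(h_0)\le Cm_0\Pi .
\end{equation}
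Then $Rc>0$ for all small $\ep$.
\end{lemma}

\begin{proof}
Put $S=Rc'(u)=K*Rc'(h_0)$ and $\sigma=\tr S$. By \eqref{conv}, $|\pa^jS|\le C_jm$ for all $j$. At the point $\xi$ we have $\Pi(v,v)=|\xi\wedge v|^2/|\xi|^2$. Restricting the convolution to $B(x,1)$ and using \eqref{weights}, we find
\begin{equation}\label{Slower}
S(v,v)\ge\frac{m}{C\jb x^2}\int_{B(0,1)}|(x+\xi)\wedge v|^2\,d\xi\ge\frac mC\cdot\frac{|x\wedge v|^2+|v|^2}{\jb x^2}.
\end{equation}
In the last step, the cross term integrates to zero by symmetry.

By \eqref{error}, the error $E=Rc-\ep S$ is $O(\ep^2m)$. We claim that in fact
\begin{equation}\label{E}
|E|+|E(x,\cdot)|+|E(x,x)|\le C\ep^2m .
\end{equation}
By \eqref{pinch}, $Rc'(h_0)(\xi,\cdot)=0$. So \eqref{radial} and the linearized Bianchi identity give $S(x,\cdot)=-2\dv S=-d\sigma$. Since $R'(h_0)$ is homogeneous of degree $-2$, we also have $L\sigma=-\sigma$. Therefore
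\[
S(\tfrac x2,\cdot)=-\tfrac12d\sigma,\qquad S(\tfrac x2,\tfrac x2)=\tfrac12(\Delta\sigma+\sigma).
\]
For $X=\frac x2+V=-\na^gf$, Lemma \ref{identities} gives the corresponding exact identities
\[
Rc(X,\cdot)=-\tfrac12dR,\qquad Rc(X,X)=\tfrac12\big(\Delta_gR+R+2|Rc|_g^2\big).
\]
By \eqref{error}, $Rc$, $\pa R$ and $\pa^2R$ are $O(\ep m)$. Also $V$, $g-g_E$ and $\pa g$ are $O(\ep)$, and $m$ is bounded. Using \eqref{error} once more, we obtain
\begin{align*}
Rc(\tfrac x2,\cdot)&=-\tfrac12dR-Rc(V,\cdot)=-\tfrac\ep2d\sigma+O(\ep^2m),\\
Rc(\tfrac x2,\tfrac x2)&=Rc(X,X)+dR(V)+Rc(V,V)=\tfrac\ep2(\Delta\sigma+\sigma)+O(\ep^2m).
\end{align*}
This proves \eqref{E}.

For $|x|\ge1$, write $v=ax+v^\perp$ with $v^\perp\perp x$. Then $|a|\le|v|/|x|$ and $|v^\perp|=|x\wedge v|/|x|$. By \eqref{E} and \eqref{Slower},
\[
|E(v,v)|\le C\ep^2m\,(a^2+|v^\perp|^2)\le C\ep^2S(v,v).
\]
For $|x|\le1$, the bound $|E(v,v)|\le C\ep^2S(v,v)$ follows directly from \eqref{Slower}. Hence $Rc\ge(\ep-C\ep^2)S>0$.
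\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
The hypotheses force $\delta\le2$. Put
\[
\mu(s)=s^{-2}\omega(1/s),\qquad\psi(s)=\int_s^1\frac{\mu(t)}t\,dt=\int_1^{1/s}t\,\omega(t)\,dt .
\]
Then $\mu$ is nonincreasing and $s^{2-\delta}\mu$ is nondecreasing. Moreover,
\[
\psi\le\mu|\log s|,\qquad s|\psi'|=\mu,\qquad s^2|\psi''|\le3\mu .
\]
So \eqref{psi} holds, and Lemma \ref{data}(ii) gives $|Rc'(k)|\le c|W|m_0$. Fix $W\ne0$ with $c|W|\le\frac14$. Then \eqref{pinch} holds by Lemma \ref{data}(i) and (ii). For small $\ep$, Proposition \ref{existence} and Lemma \ref{positive} give a complete gradient expander with $Rc>0$. Take $x_0=0$, so that $|x|/2\le r\le2|x|$.

By \eqref{pinch}, \eqref{conv} and \eqref{error},
\begin{equation}\label{Rsize}
C^{-1}\ep m\le R\le C\ep m .
\end{equation}
Since $\theta\ge1/\jb x$, we have
\[
\mu(1)\jb x^{-2}\le m\le\omega(\jb x)\le4\omega(2\jb x)\le4\omega(r).
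\]
This gives the stated bounds for $R$ once $\ep$ is small. As $|Rc|\le R$, Theorem \ref{upper} gives the upper bound for $|Rm|$.

For the lower bound, \eqref{Rsize} shows that the error in \eqref{error} is at most $C\ep|Rm|$. By Lemma \ref{data}(iii), for $z\ge4$,
\[
|Rm|(0,z)\ge C^{-1}\ep\,z^{-2}\int_1^{z/2}t\,\omega(t)\,dt .
\]
At this point $z/2\le r\le2z$. Since $\omega$ is positive and nonincreasing,
\[
\int_0^rt\,\omega\,dt\le16\int_0^{z/2}t\,\omega\,dt\le C\int_1^{z/2}t\,\omega\,dt .
\]
Thus $|Rm|\ge C^{-1}\ep\,\bar\omega(r)$ on the ray $\{y=0,\ z\ge4\}$, which meets every large distance sphere.

For the last assertion, take $\omega=a\max(1,r)^{-2}$ with $a>0$ arbitrary. Then $\bar\omega(r)=ar^{-2}(1+2\log r)$ for $r\ge1$. This completes the proof of Theorem \ref{sharp}.
\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{nosign}]
Take $\delta=\alpha$, $\mu=s^{\alpha-2}$ and $\psi=s^{\alpha/2-2}=s^{-\kappa}\mu$. Then \eqref{psi} holds. Lemma \ref{data} and Proposition \ref{existence} give a complete gradient expander with bounded curvature. Since $R'(k)=0$, the function $R'(h_0)=R'(h_1)$ is comparable to $m_0$. So \eqref{Rsize} holds again, now with
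\[
m=\jb x^{-\alpha}\jb y^{\alpha-2}\le\jb x^{-\alpha}.
\]
Hence $R>0$ and $R=O(r^{-\alpha})$, and $|Rm|\to0$ by the first part of the theorem. Finally, Lemma \ref{data}(iii) and \eqref{error} give
\[
|Rm|(0,z)\ge C^{-1}\ep z^{-\alpha/2}-C\ep^2z^{-\alpha}\qquad(z\ge2),
\]
so that $\limsup_{r\to\infty}r^{\alpha/2}|Rm|>0$.
\end{proof}

\end{document}
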